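\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bt}{\bar\tau}
\newcommand{\mis}{\mathsf{m}}
\newcommand{\jmp}{\mathsf{j}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Ballistic Mixing of Billiard Shake-and-Bake:\\ A Square-Root Speedup from Partial Refreshment at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

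\begin{abstract}
Shake-and-bake algorithms sample the boundary of a convex body by following a particle that is scattered at random whenever it meets the wall. Making most of the reflections specular should suppress the resulting random-walk behavior. Whether it does so in high dimensions has been an open question, because the available polynomial mixing bound is diffusive and excludes polytopes.

We answer this question for warm starts and every convex body $K\subset\R^d$. Let $\Lambda\asymp C_P(K)\,|\partial K|^2/|K|^2$, where $C_P(K)$ is the Poincar\'e constant. If each reflection is diffuse with probability $\alpha\le1/2$ and specular otherwise, then $O(\alpha^{-1}+\alpha\Lambda)$ reflections suffice for any fixed accuracy. The choice $\alpha\asymp\Lambda^{-1/2}$ gives $O(\sqrt\Lambda)$ reflections. For every $K$, this order is optimal among all reflection laws that preserve the cosine law, whereas purely diffuse reflection needs $\Omega(\Lambda/\log^2\Lambda)$ reflections. The dependence on accuracy and warmness is polynomial in general, and polylogarithmic when the normals of $K$ are spread over many directions. The proof uses a radial momentum built from an optimal transport map.
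\end{abstract}

\section{Introduction}

Markov chains have been the main tool for sampling in high-dimensional convex geometry since the work of Dyer, Frieze and Kannan (1991). For the uniform law on the \emph{boundary} of a convex body, the classical method is shake-and-bake (Boender et al., 1991; Romeijn, 1998). In the version known as the stochastic billiard, a particle flies along a chord and receives a new direction from the cosine law when it meets the wall. No move is rejected, but the velocity is forgotten after every flight, so the particle moves diffusively. A natural remedy is to scatter with a small probability $\alpha$ and to reflect specularly otherwise. This is Maxwell's reflection law from kinetic theory. A billiard variant of shake-and-bake has recently been proposed for polytopes (arXiv:2612.10874).

Little is known about the efficiency of such algorithms. Dieker and Vempala (2015) proved that the stochastic billiard mixes from a warm start in $O(\mathcal C^2d^2\diam(K)^2)$ steps when the curvature of $\partial K$ is at most $\mathcal C$. No polytope satisfies this assumption, and the preprint just cited records that an explicit mixing bound for polytope boundaries is missing. To our knowledge, no result shows that specular reflections accelerate boundary sampling in high dimensions, or says how $\alpha$ should be chosen.

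We determine the optimal order of the number of reflections for each convex body. It is governed by one parameter $\Lambda$, the ratio of the Poincar\'e constant to the squared mean flight time. In Section~\ref{sec-mixing}, we show that $O(\alpha^{-1}+\alpha\Lambda)$ reflections suffice from a warm start (Theorem~\ref{thm-mixing}). In Section~\ref{sec-optimal}, we prove that this is sharp for every body and every $\alpha\le1/2$, up to a factor $\log^2\Lambda$ in the second term (Theorem~\ref{thm-lower}). The optimal cost is of order $\sqrt\Lambda$, without logarithmic loss. For a body with inradius $r$, this is $O(d\diam(K)/r)$, whatever the curvature or the number of facets. For the cube, the cost falls from order $d^2$, up to logarithms, to order $d$.

Our starting point is the analysis of Forward Event-Chain Monte Carlo (Michel, Durmus and S\'en\'ecal, 2020) by Shiba and Kamatani (2026). For Gaussian targets, they show that randomness injected only at the events is enough, and that global refreshment slows the limiting process. They control the slow variable through the radial momentum $(x|v)$, whose evolution between events is explicit, and through a resolvent equation. We carry this idea over to hard walls and replace the scaling limit by a non-asymptotic inequality. The main new device is the momentum $(x-T(x)\,|\,v)$, where $T$ is the optimal transport map from $K$ onto a slightly smaller body. It reduces to a multiple of $(x|v)$ when $T$ is a dilation, and it detects the correct time scale on every body.

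\section{Background and Setting}

\subsection{Mixing Bounds for Billiard Samplers}

Exponential ergodicity of stochastic billiards was established by Evans (2001) and Comets et al.\ (2009), and F\'etique (2019) gave explicit rates under curvature bounds. Free transport with Maxwell's boundary condition is studied in kinetic theory; see Bernou and Fournier (2022). These works do not give bounds that are polynomial in $d$. The closest predecessor is Dieker and Vempala (2015), whose proof goes through conductance and concerns purely diffuse reflection.

More is known about sampling the \emph{interior} of $K$. Kook and Vempala (2026) bounded the spectral gap of hit-and-run in terms of the Poincar\'e constant by a duality argument; see also Zhang (2026). Lifting can accelerate a reversible chain by at most a square root (Chen, Lov\'asz and Pak, 1999). Eberle and L\"orler (2024) showed that this speedup is attained by billiard dynamics whose velocity is refreshed at a constant rate in the interior, and such dynamics are used for rounding by Liu et al.\ (2026). The hypocoercivity methods behind these results (Dolbeault, Mouhot and Schmeiser, 2015; Lu and Wang, 2022) need dissipation in the interior. So does the treatment of Maxwell's condition by Bernou et al.\ (2023). Our process has no such dissipation, and both its clock and its target live on the boundary.

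\subsection{Setting and Notation}

Let $K\subset\R^d$, $d\ge2$, be a convex body with volume $|K|$ and surface area $|\partial K|$. The target $\sigma$ is the uniform probability on $\partial K$. The inward unit normal $\nu(x)$ exists for $\sigma$-almost every $x$. We write $(\cdot|\cdot)$ for the inner product, $\E_K$ for the uniform average over $K$, and $\|\cdot\|_K,\|\cdot\|_\sigma$ for the $L^2$ norms of these two probabilities. The Poincar\'e constant $C_P=C_P(K)$ is the least constant such that $\Var_K(g)\le C_P\|\nabla g\|_K^2$ for all smooth $g$. The letters $c,C$ denote positive universal constants that may change from line to line.

Let $\mu$ be the uniform law on the sphere of radius $\sqrt d$, and put $\omega=\int(v_1)_+\,\dd\mu\in[(2\pi)^{-1/2},1/2]$. A \emph{chord} is a pair $(X,V)$ with $X\in\partial K$ and $V$ pointing inward. It has a flight time $\tau$ and an endpoint $Y=X+\tau V\in\partial K$. The \emph{chord law} is
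\[
\P(\dd x\,\dd v)=\omega^{-1}(v|\nu(x))_+\,\sigma(\dd x)\,\mu(\dd v),
\]
with expectation $\E$ and $L^2$ norm $\|\cdot\|$. It is the motion-invariant measure on oriented lines, restricted to those meeting $K$ and normalized. The conditional law of $V$ given $X$ is the \emph{cosine law}. The normal component $W=(V|\nu(X))$ is independent of $X$, and for $p\ge1$ and $a\in\R^d$,
\begin{equation}\label{eq-moments}
\E W=\frac1{2\omega}\ge1,\qquad \E W^2=\frac{2d}{d+1}\le2,\qquad \E\big[|(V|a)|^p\,\big|\,X\big]\le(C\sqrt p\,|a|)^p .
\end{equation}
The last bound holds under $\mu$, and passes to the cosine law by the Cauchy--Schwarz inequality.

Let $\lambda$ be the product of the uniform law on $K$ and $\mu$. The change of variables $z=X+tV$ gives Santal\'o's formula
\begin{equation}\label{eq-santalo}
\E_\lambda[F]=\frac1{\bt}\,\E\Big[\int_0^\tau F(X+tV,V)\,\dd t\Big],\qquad \bt:=\E\tau=\frac{|K|}{\omega|\partial K|}.
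\end{equation}
We regard a function of the chord, such as $\tau$ or $f(Y)$, as a function of $(z,v)$ by evaluating it on the chord through $z$ with velocity $v$. For such a function, $\|F\|_\lambda^2=\E[\tau F^2]/\bt$. Our bounds involve
\[
\Lambda:=\frac{C_P}{\bt^2}\asymp C_P\frac{|\partial K|^2}{|K|^2},\qquad \Sigma:=\int\nu\nu^\top\dd\sigma .
\]
The matrix $\Sigma$ has trace one, and $\|\Sigma\|$ denotes its operator norm.

\subsection{The Maxwell Billiard Algorithm}

Fix a refreshment probability $\alpha\in(0,1]$. From $x\in\partial K$, one iteration proceeds as follows.
\begin{description}
\item[Step 1.] Draw a velocity from the cosine law at $x$.
\item[Step 2.] Fly to the boundary. With probability $\alpha$, stop and return the current point. Otherwise, reflect the velocity specularly and repeat Step 2.
\end{description}
We denote the resulting kernel on $\partial K$ by $P_\alpha$. The number $G$ of flights in an iteration is geometric with mean $1/\alpha$, so $k$ iterations cost $k/\alpha$ reflections on average. The case $\alpha=1$ is the stochastic billiard.

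Let $r_xv=v-2(v|\nu(x))\nu(x)$, and let $\Phi(X,V)=(Y,r_YV)$ be the billiard map. It is the composition of the two $\P$-preserving involutions $(X,V)\mapsto(Y,-V)$ and $(X,V)\mapsto(X,-r_XV)$. Hence $\Phi$ is defined almost everywhere and preserves $\P$. The second involution fixes $X$ and conjugates $\Phi$ to $\Phi^{-1}$, so the pair $(X,X\circ\Phi^j)$ is exchangeable for every $j$. Therefore $P_\alpha f=\E[f(X\circ\Phi^G)|X]$ is reversible with respect to $\sigma$. Its Dirichlet form is $\cE_\alpha(f)=\int f(f-P_\alpha f)\,\dd\sigma$. For a chord function $F$, we write $F^-=F\circ\Phi^{-1}$ for its value on the incoming chord.

\section{Mixing Analysis of the Maxwell Billiard}\label{sec-mixing}

The mixing bounds are stated under the following assumption.

\begin{assumption}\label{assumption}
The initial law $q$ has a density at most $M$ with respect to $\sigma$. The accuracy is $\varepsilon\in(0,1)$, and $\ell:=\log(eM/\varepsilon)$.
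\end{assumption}

We first describe the two geometric inputs and then state the main results. Appendix~\ref{app-A} proves the main results, using Appendix~\ref{app-B} for the flight times and Appendix~\ref{app-C} for the radial momentum.

\subsection{Flight Times}

\begin{proposition}[Tails of the Flight Time]\label{prop-tail}
We have $\Lambda\ge d/12$, and for every $b>0$,
\[
\lambda(\tau>b\bt)\le\min\Big\{\frac{32}{b},\ \ 4e^{-b\sqrt{d/(48\Lambda)}},\ \ 4e^{-b/4}+Ce^{-c/\|\Sigma\|}\Big\}.
\]
If $\Sigma=I/d$, then also $\lambda(\tau>b\bt)\le4e^{-b/(2\sqrt d)}$.
\end{proposition}

\subsection{Radial Momentum}

For a vector field $\chi\in H^1(K;\R^d)$, the momentum $(\chi(z)|v)$ changes at rate $(v|\nabla\chi\,v)$ during a flight. At a specular reflection, it jumps by $2W(\chi|\nu)$. Balancing these two contributions gives, for every bounded chord function $F$,
\begin{equation}\label{eq-virial}
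\bt\,\E_\lambda[F\,(v|\nabla\chi\,v)]=\E[(F^--F)(V|\chi(X))]-2\,\E[F^-W(\chi(X)|\nu(X))].
\end{equation}
To verify this for smooth $\chi$, note that the left side equals $\E[F(V|\chi(Y)-\chi(X))]$ by \eqref{eq-santalo}, and that $\E[F(V|\chi(Y))]=\E[F^-(r_XV|\chi(X))]$ because $\Phi$ preserves $\P$. The general case follows by density.

We need a field that points firmly outward while its derivative stays small. Call a body \emph{smooth} if its boundary is $C^\infty$ with positive curvature.

\begin{proposition}[Transport Radial Momentum]\label{prop-field}
If $K$ is smooth, there is a field $\zeta$, smooth up to the boundary, such that:
\begin{item}
(i) $-(\zeta|\nu)\ge|K|/(2|\partial K|)=\omega\bt/2$ on $\partial K$, and $\dv\zeta\le1$ in $K$;
\end{item}

\noindent(ii) $\int\exp\big((v|\nabla\zeta(z)v)/2\big)\,\mu(\dd v)\le\sqrt e$ for every $z\in K$;

\noindent(iii) $(\E_K|\zeta|^p)^{1/p}+(\E_\sigma|\zeta|^p)^{1/p}\le Cp^2\sqrt{C_P}$ for every integer $p\ge1$.
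\end{proposition}

The constants do not depend on the curvature, so the smoothness assumption disappears by approximation.

\subsection{Mixing Time}

\begin{theorem}[Weak Poincar\'e Inequality]\label{thm-wpi}
Let $K$ be any convex body and $\alpha,\delta\in(0,1]$. Put $L=\log(e/\delta)$, and let $b\ge1$ satisfy $\lambda(\tau>b\bt)\le\delta$. Then every bounded $f$ on $\partial K$ satisfies
\[
\Var_\sigma(f)\le C\,(Lb+L^5\alpha^2\Lambda)\,\cE_\alpha(f)+CL\delta\,\|f\|_\infty^2 .
\]
\end{theorem}

\begin{theorem}[Mixing Time of the Maxwell Billiard]\label{thm-mixing}
Suppose Assumption~\ref{assumption} holds and $\alpha\in(0,1/2]$. Then $\|qP_\alpha^k-\sigma\|_{\mathrm{TV}}\le\varepsilon$ whenever
\[
k\ge C\ell^6(\beta+\alpha^2\Lambda),\qquad \beta:=\min\big\{(M/\varepsilon)^2,\ \sqrt{\Lambda/d}\,\big\}.
\]
If $\|\Sigma\|\le c/\ell$, or if $\Sigma=I/d$, then the same holds with $\beta=1$. For $\alpha\in(1/2,1]$, these statements hold for the lazy kernel $(I+P_\alpha)/2$.
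\end{theorem}

\begin{remark}[The Condition on the Normals]
The identity $\Sigma=I/d$ characterizes the position of minimal surface area (Petty, 1961). By symmetry, it holds for the ball, the cube, the regular simplex and the cross-polytope. The condition $\|\Sigma\|\le c/\ell$ is much weaker when $\ell\ll d$. It rules out bodies such as thin slabs, whose normals concentrate along one axis.
\end{remark}

\subsection{Proof Strategy}

Given $f$, let $H$ be the conditional expectation of $f$ at the next diffuse reflection, given the current chord. This function solves a resolvent equation for $\Phi$. If $\cE_\alpha(f)$ is small, then $H$ is close to $f$ at both ends of the chord, and its jump at a specular reflection is smaller by a further factor $\alpha$. This factor is the source of the speedup, so the large parameter $\Lambda$ may only multiply the jump.

The proof has three steps. First, closeness to $f$ at both ends forces $H(z,v)$ to be almost independent of $v$ in the interior. This replaces the missing interior dissipation, and follows from a Fourier computation in the spirit of velocity averaging (Golse et al., 1988). Second, we apply \eqref{eq-virial} to the gradient of the solution of an elliptic equation, and find that $H$ is almost constant in the interior. This type of test function is standard in hypocoercivity, and a related duality appears in Kook and Vempala (2026). Third, we apply \eqref{eq-virial} to $H^2$ and $\zeta$ to return to the boundary. The construction of $\zeta$ borrows from the transport proof of the isoperimetric inequality; see Figalli, Maggi and Pratelli (2010). The passage from a weak Poincar\'e inequality to mixing follows R\"ockner and Wang (2001).

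\section{Optimal Refreshment Probability}\label{sec-optimal}

We now show that the dependence on $K$ and $\alpha$ in Theorem~\ref{thm-mixing} is essentially exact. The proof is in Appendix~\ref{app-D}.

\begin{theorem}[Lower Bounds for Every Body]\label{thm-lower}
There are universal constants $M_0,\varepsilon_0,c>0$ with the following property. For every convex body $K$, there is a law $q\le M_0\sigma$ such that, for all $\alpha\in(0,1]$ and $k\ge0$,
\[
\|qP_\alpha^k-\sigma\|_{\mathrm{TV}}\le\varepsilon_0\quad\Longrightarrow\quad\frac k\alpha\ge\max\Big\{\frac1\alpha,\ c\sqrt\Lambda,\ \frac{c\,\alpha\Lambda}{\log^2(2+\Lambda)}\Big\}.
\]
Moreover, consider any reflection law under which $\P$ is stationary for the sequence of chords. If the starting point has law $q$ and the first velocity follows the cosine law, then reaching distance $\varepsilon_0$ requires at least $c\sqrt\Lambda$ reflections.
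\end{theorem}

\begin{corollary}[Square-Root Speedup]\label{cor-optimal}
Suppose Assumption~\ref{assumption} holds, and let $\beta$ be as in Theorem~\ref{thm-mixing}. With $\alpha=\min\{1/2,\sqrt{\beta/\Lambda}\}$, accuracy $\varepsilon$ is reached after at most $C\ell^6\sqrt{\beta\Lambda}$ reflections on average. In particular:

\noindent(i) For fixed $M\ge M_0$ and $\varepsilon\le\varepsilon_0$, the optimal cost is $\Theta(\sqrt\Lambda)$, uniformly over all dimensions and convex bodies.

\noindent(ii) If $\|\Sigma\|\le c/\ell$ or $\Sigma=I/d$, the cost is at most $C\ell^6\sqrt\Lambda$.

\noindent(iii) For every convex body, the cost is at most $C\ell^6\Lambda^{3/4}d^{-1/4}$.
\end{corollary}

This follows by substitution in Theorems~\ref{thm-mixing} and~\ref{thm-lower}, since $c\le\beta\le C\Lambda$ by Proposition~\ref{prop-tail}.

\begin{remark}[Comparison with the Diffusive Bound]
If $K$ contains a ball of radius $r$, then $|\partial K|/|K|\le d/r$. Also, $C_P\le\diam(K)^2/\pi^2$ (Payne and Weinberger, 1960). Hence
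\[
\sqrt\Lambda\le\frac{d\sqrt{C_P}}{2r}\le\frac{d\diam(K)}{2\pi r}.
\]
The curvature assumption of Dieker and Vempala (2015) implies $r\ge1/\mathcal C$, so our cost at fixed accuracy is at most of the order of the square root of theirs. The ball has $\sqrt\Lambda\asymp\sqrt d$ and the cube has $\sqrt\Lambda\asymp d$. Isotropic bodies have $r\ge1$, and the recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see Bizeul, Klartag and Lehec, 2026) then gives $\sqrt\Lambda=O(d)$. Our proofs do not use that result.
\end{remark}

\section{Conclusion}

Refreshment at the wall alone gives the full square-root speedup on every convex body. At the optimal $\alpha$, a bounded number of diffuse reflections suffices for fixed warmness and accuracy. The mechanism is the balance \eqref{eq-virial} for a radial momentum adapted to the body, which needs neither an explicit target nor a limit in $d$.

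Some questions remain. We have not proved a spectral gap of the optimal order. For general bodies, the bound of order $\sqrt\Lambda$ carries a factor $M/\varepsilon$, and our bound with only logarithmic dependence on $M/\varepsilon$ has order $\Lambda^{3/4}d^{-1/4}$. The loss comes from rare long chords, and we do not know whether it is necessary. The power of $\ell$ is surely not optimal. Finally, the optimal $\alpha$ depends on $\bt$ and $C_P$, so it would be useful to tune it from the trajectory itself.

\appendix

\section{Proof of the Mixing Bound}\label{app-A}

Throughout, $\delta\in(0,1]$ and $L=\log(e/\delta)$. For a function $f$ on $\partial K$ and a chord function $H$, define
\[
\mis=\|H-f(X)\|^2+\|H-f(Y)\|^2,\qquad \jmp=\|H-H^-\|^2,\qquad \rho(z)=\int H(z,v)\,\mu(\dd v).
\]
We will use the following truncation bound on any probability space. If $p=\lceil2L\rceil$ and $\|Z\|_p\le t$, then
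\begin{equation}\label{eq-trunc}
\|FZ\|_2\le et\,(\|F\|_2+\delta\|F\|_\infty).
\end{equation}
Indeed, $\E[Z^2;|Z|>et]\le(et)^2e^{-p}\le(et)^2\delta^2$.

\subsection{The Resolvent Equation}

\begin{lemma}[Dirichlet Form and Resolvent]\label{lem-resolvent}
Let $f$ be bounded and $H=\sum_{j\ge1}\alpha(1-\alpha)^{j-1}f(X\circ\Phi^j)$. Then $\|H\|_\infty\le\|f\|_\infty$ and
\[
\mis\le4\cE_\alpha(f),\qquad \jmp\le2\alpha^2\cE_\alpha(f),\qquad \cE_\alpha(f)\le\frac{\|f\|_\sigma^2}{1-\alpha/2}.
\]
\end{lemma}

\begin{proof}
We have $P_\alpha f=\E[H|X]$ and $H^-=\alpha f(X)+(1-\alpha)H$. Put $D=H-f(X)$, so that $H^-=H-\alpha D$. The identity $\|H^-\|=\|H\|$ gives $\E[HD]=\alpha\|D\|^2/2$. Therefore
\begin{equation}\label{eq-dirichlet}
\cE_\alpha(f)=-\E[f(X)D]=(1-\alpha/2)\|D\|^2 .
\end{equation}
Now $\jmp=\alpha^2\|D\|^2$ and $\|H-f(Y)\|=\|H^--f(X)\|=(1-\alpha)\|D\|$, which proves the first two bounds. The Cauchy--Schwarz inequality in \eqref{eq-dirichlet} gives $(1-\alpha/2)\|D\|\le\|f\|_\sigma$, and hence the third.
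\end{proof}

\subsection{Velocity Averaging from the Boundary}

\begin{lemma}[Velocity Variance in the Interior]\label{lem-local}
Suppose $\lambda(\tau>b\bt)\le\delta$. For every bounded $f$ and $\eta>0$,
\[
\E_K\Var_\mu[f(Y)]\le\frac{5b}{\eta}\|f(Y)-f(X)\|^2+10\eta\|f(Y)\|_\lambda^2+10\delta\|f\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
For $s>0$, define a function $u_s(z,v)$ for all $z\in\R^d$. It is the sum, over the times $t>0$ at which $z+tv$ crosses $\partial K$, of $\pm f(z+tv)e^{-t/s}$, with the sign $+$ at an exit and $-$ at an entrance. Inside $K$, we have $u_s=f(Y)e^{-\tau_+/s}$, where $\tau_+\le\tau$ is the exit time. At $z=X-tV$ with $t>0$, we have $u_s=e^{-t/s}(f(Y)e^{-\tau/s}-f(X))$. Elsewhere $u_s=0$. The change of variables behind \eqref{eq-santalo} gives
\begin{equation}\label{eq-ext}
O_s:=\frac1{|K|}\int_{K^c}\E_\mu[u_s^2]\,\dd z=\frac{s}{2\bt}\,\|f(Y)e^{-\tau/s}-f(X)\|^2 .
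\end{equation}

\emph{Fourier transform.} Let $J(\xi)=-\int_{\partial K}e^{-i(\xi|y)}f(y)\nu(y)\,\dd S(y)$, where $S$ is surface measure. The function $u_s(\cdot,v)$ is bounded and integrable, and the change of variables $z=y-tv$ gives
\[
\hat u_s(\xi,v)=\frac{s\,(v|J(\xi))}{1-is(v|\xi)},
\]
with the inner product extended bilinearly. Fix $\xi\ne0$. Put $e=\xi/|\xi|$, $a=s|\xi|$ and $w=(v|e)$, and write $J=J_\parallel e+J_\perp$ with $(J_\perp|e)=0$. Let
\[
\theta=\E_\mu\Big[\frac{a^2w^2}{1+a^2w^2}\Big],\qquad T_s(\xi)=s^2\,\E_\mu\Big[\frac{|(v|J_\perp)|^2}{1+a^2w^2}\Big].
\]
The symmetries of $\mu$ give $\E_\mu|\hat u_s|^2=\theta|J_\parallel|^2/|\xi|^2+T_s$ and $\E_\mu\hat u_s=i\theta J_\parallel/|\xi|$. Consequently,
\begin{equation}\label{eq-fourier}
\Var_\mu(\hat u_s)\le(1-\theta)\,\E_\mu|\hat u_s|^2+T_s,\qquad T_s\le\E_\mu|\hat u_s|^2 .
\end{equation}

\emph{The transverse term.} Given $w$, the mean of $|(v|J_\perp)|^2$ is $|J_\perp|^2(d-w^2)/(d-1)$. The density of $w$ is proportional to $(d-w^2)^{(d-3)/2}$. Hence
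\[
\frac{T_s(\xi)}s=\frac{|J_\perp|^2}{|\xi|}\int_\R\frac{h(y/a)}{1+y^2}\,\dd y,\qquad h(w)\propto(d-w^2)_+^{(d-1)/2}.
\]
Since $h$ is nonincreasing in $|w|$, the ratio $T_s/s$ is nondecreasing in $s$. Plancherel's theorem, \eqref{eq-fourier} and \eqref{eq-ext} now give
\begin{equation}\label{eq-transverse}
\frac1{|K|}\int T_s\,\frac{\dd\xi}{(2\pi)^d}\le s\lim_{s'\to\infty}\frac{\|u_{s'}\|_\lambda^2+O_{s'}}{s'}=\frac s{2\bt}\|f(Y)-f(X)\|^2 .
\end{equation}

\emph{The remaining term.} Choose $s=b\bt/\eta$, and put $Z=\eta\|f(Y)\|_\lambda^2+\delta\|f\|_\infty^2$. Since $\min(1,\tau/s)\le\eta+1_{\{\tau>b\bt\}}$,
\begin{equation}\label{eq-Z}
\E_\lambda[f(Y)^2\min(1,\tau/s)]\le Z .
\end{equation}
The function $1-\theta$ is the Fourier multiplier of the operator $Rg(z)=\E g(z+tv')$, where $v'\sim\mu$ and $t$ is an independent exponential variable with mean $s$. This operator is symmetric and Markov, and $0\le R\le I$ on $L^2(\R^d)$. Splitting $g=g1_K+g1_{K^c}$, we obtain
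\[
\int gRg\le2\int(g1_K)R(g1_K)+2\int_{K^c}g^2\le2\int_Kg^2R1_K+2\int_{K^c}g^2 .
\]
We apply this to $g=u_s(\cdot,v)$ and average over $v$. For $z\in K$, we have $R1_K(z)\le\eta+\mu(\tau(z,\cdot)>b\bt)$, and so $\E_\lambda[u_s^2R1_K]\le Z$. Also $(1-e^{-\tau/s})^2\le(\tau/s)\min(1,\tau/s)$. Thus \eqref{eq-ext} and \eqref{eq-Z} give
\[
O_s\le\frac s{\bt}\|f(Y)-f(X)\|^2+Z .
\]
Integrating \eqref{eq-fourier} and using \eqref{eq-transverse}, we conclude that
\[
\E_K\Var_\mu(u_s)\le\frac{5s}{2\bt}\|f(Y)-f(X)\|^2+4Z .
\]
Finally, $\|f(Y)-u_s\|_\lambda^2\le Z$ by \eqref{eq-Z}, and $\Var_\mu[f(Y)]\le2\Var_\mu(u_s)+2\E_\mu(f(Y)-u_s)^2$.
\end{proof}

\subsection{Two Momentum Estimates}

We prove the next two lemmas for smooth $K$, and remove this restriction afterwards. We use the following results of Milman (2009, Theorems 1.5 and 1.7), the first of which goes back to Buser and Ledoux. For every convex body:

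\noindent(M1) $\E_K|g-\operatorname{med}g|\le C\sqrt{C_P}\,\E_K|\nabla g|$ for every Lipschitz function $g$;

\noindent(M2) some $1$-Lipschitz function $g$ satisfies $\E_K|g-\operatorname{med}g|\ge c\sqrt{C_P}$;

\noindent(M3) if $K'$ is a convex body with $|K\cap K'|\ge\frac12\max(|K|,|K'|)$, then $C_P(K')\le C\,C_P(K)$.

\begin{lemma}[Interior Poincar\'e Inequality]\label{lem-macro}
If $|H|\le2$, then
\[
\Var_\lambda(H)\le C\big(\|H-\rho\|_\lambda^2+L^2\Lambda\,\jmp+\delta\big).
\]
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $\E_K\rho=0$ and $|\rho|\le4$. Let $\varphi\in H^2(K)$ solve $C_P^{-1}\varphi-\Delta\varphi=\rho$ with Neumann boundary conditions. The nonzero Neumann eigenvalues are at least $1/C_P$, so the spectral theorem gives
\[
-\E_K[\rho\Delta\varphi]\ge\tfrac12\|\rho\|_K^2,\qquad\|\Delta\varphi\|_K\le\|\rho\|_K,\qquad\|\nabla\varphi\|_K\le\tfrac12\sqrt{C_P}\|\rho\|_K .
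\]
Convexity gives two further standard bounds. The first is $\|\nabla^2\varphi\|_K\le\|\Delta\varphi\|_K$, with the Hilbert--Schmidt norm on matrices (Grisvard, 1985, Theorem 3.1.1.1). The second is $\|\nabla e^{t\Delta}\rho\|_\infty\le(2t)^{-1/2}\|\rho\|_\infty$ for the Neumann semigroup (Wang, 2014, Chapter 3). Integrating the latter against $e^{-t/C_P}$ yields $\|\nabla\varphi\|_\infty\le C\sqrt{C_P}$.

We next bound the trace of $\nabla\varphi$. For $g\ge0$, the divergence theorem and Proposition~\ref{prop-field}(i) give
\[
\tfrac12\E_\sigma g\le\E_K[\dv(g\zeta)]\le\E_K[g+|\zeta||\nabla g|].
\]
Take $g=|\nabla\varphi|^2$. By \eqref{eq-trunc} and Proposition~\ref{prop-field}(iii), $\||\zeta||\nabla\varphi|\|_K\le CL^2C_P(\|\rho\|_K+\delta)$. Hence
\begin{equation}\label{eq-trace}
\|\nabla\varphi\|_\sigma\le CL\sqrt{C_P}\,(\|\rho\|_K+\delta).
\end{equation}

Apply \eqref{eq-virial} with $F=H$ and $\chi=\nabla\varphi$. The last term vanishes by the Neumann condition. By \eqref{eq-moments} and \eqref{eq-trace},
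\[
\big|\E_\lambda[H(v|\nabla^2\varphi\,v)]\big|\le CL\sqrt{\Lambda\jmp}\,(\|\rho\|_K+\delta).
\]
For a symmetric matrix $A$, the variable $(v|Av)$ has mean $\tr A$ and variance at most $2\|A\|_{\mathrm{HS}}^2$ under $\mu$. Therefore $\E_\lambda[H(v|\nabla^2\varphi\,v)]$ differs from $\E_K[\rho\Delta\varphi]$ by at most $\sqrt2\|H-\rho\|_\lambda\|\rho\|_K$. We obtain
\[
\tfrac12\|\rho\|_K^2\le\sqrt2\,\|H-\rho\|_\lambda\|\rho\|_K+CL\sqrt{\Lambda\jmp}\,(\|\rho\|_K+\delta).
\]
Young's inequality and $\Var_\lambda(H)=\|\rho\|_K^2+\|H-\rho\|_\lambda^2$ finish the proof.
\end{proof}

\begin{lemma}[Return to the Boundary]\label{lem-boundary}
If $|f|,|H|\le2$, then
\[
\|f\|_\sigma^2\le C\big(\mis+L\|H\|_\lambda^2+L^5\Lambda\,\jmp+\delta\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq-virial} with $F=H^2$ and $\chi=\zeta$. By Proposition~\ref{prop-field}(i),
\begin{equation}\label{eq-virial2}
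\omega\,\E[(H^-)^2W]\le\E_\lambda[H^2(v|\nabla\zeta\,v)]+\bt^{-1}\E\big[(H^2-(H^-)^2)(V|\zeta(X))\big].
\end{equation}
We treat the three terms in turn.

By \eqref{eq-moments}, $\E\min(W,1)\ge\E[W-W^2/4]\ge1/2$. We also have $(H^-)^2\ge f(X)^2/2-(H^--f(X))^2$ and $\|H^--f(X)\|^2\le\mis$. Since $W$ is independent of $X$, it follows that
\[
\E[(H^-)^2W]\ge\tfrac14\|f\|_\sigma^2-\mis .
\]

Next, $y\le2L+e^{y/2-L}$ for all real $y$. By Proposition~\ref{prop-field}(ii), the first term on the right of \eqref{eq-virial2} is therefore at most $2L\|H\|_\lambda^2+C\delta$.

Finally, \eqref{eq-moments} and Proposition~\ref{prop-field}(iii) bound the $L^p(\P)$ norm of $(V|\zeta(X))$ by $Cp^{5/2}\sqrt{C_P}$. We factor $H^2-(H^-)^2=(H-H^-)(H+H^-)$ and use \eqref{eq-trunc}. The last term of \eqref{eq-virial2} is then at most
\[
CL^{5/2}\sqrt{\Lambda\jmp}\,(\|H\|+\delta)\le CL^{5/2}\sqrt{\Lambda\jmp}\,\big(\|f\|_\sigma+\sqrt{\mis}+\delta\big).
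\]
Young's inequality gives the claim.
\end{proof}

\begin{proof}[Extension of Lemmas \ref{lem-macro} and \ref{lem-boundary} to general bodies]
Take smooth bodies $K_n\to K$ in the Hausdorff metric. Their volumes and surface areas converge, and $C_P(K_n)\le C\,C_P(K)$ for large $n$ by (M3). Suppose first that $f$ is continuous on $\R^d$ and that $H$ is continuous on the space of oriented lines.

Almost every line meeting $K$ passes through its interior and has both endpoints at points with a unique normal. For such a line, the endpoints and normals for $K_n$ converge to those for $K$, and so do the reflected lines. A line that misses $K$ eventually misses $K_n$. All the chord laws are normalized restrictions of one measure on lines. Hence every integral in the two lemmas converges by bounded convergence.

Bounded measurable $f$ and $H$ are limits, in $L^2(\sigma)$ and $L^2(\P)$, of continuous functions with the same bounds. All terms are continuous under these limits, because $\Phi$ preserves $\P$ and $\tau$ is bounded.
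\end{proof}

\subsection{Finalization}

\begin{proof}[Proof of Theorem~\ref{thm-wpi}]
Let $\|f\|_\infty\le1$, and take $H$ from Lemma~\ref{lem-resolvent}. Subtract $\E_\lambda H$ from both $f$ and $H$. This leaves $\mis$, $\jmp$ and $\cE_\alpha(f)$ unchanged, and now $|f|,|H|\le2$ and $\E_\lambda H=0$. The hypothesis on $b$ gives
\[
\|H-f(Y)\|_\lambda^2\le b\,\mis+4\delta .
\]
Also $\|f(Y)-f(X)\|^2\le2\mis$. For $\eta\le1$, Lemma~\ref{lem-local} therefore yields
\[
\|H-\rho\|_\lambda^2\le2\E_K\Var_\mu[f(Y)]+2\|H-f(Y)\|_\lambda^2\le\frac{Cb}\eta\,\mis+40\eta\|H\|_\lambda^2+C\delta .
\]
Insert this in Lemma~\ref{lem-macro}, and take $\eta$ to be a small universal constant. Absorbing the term in $\|H\|_\lambda^2$, we obtain
\[
\|H\|_\lambda^2\le C(b\,\mis+L^2\Lambda\,\jmp+\delta).
\]
Lemma~\ref{lem-boundary} then gives $\Var_\sigma(f)\le C(Lb\,\mis+L^5\Lambda\,\jmp+L\delta)$. It remains to use the bounds on $\mis$ and $\jmp$ in Lemma~\ref{lem-resolvent}.
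\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mixing}]
Set $\delta=c_0(\varepsilon/M)^2/\ell$. If the universal constant $c_0$ is small enough, then the remainder $CL\delta M^2$ in Theorem~\ref{thm-wpi} is at most $\varepsilon^2$, and $L\le C\ell$.

The first two bounds of Proposition~\ref{prop-tail} allow $b=C\ell\beta$. If $\|\Sigma\|\le c/\ell$, the third allows $b=C\ell$. If $\Sigma=I/d$ and this condition fails, then $d\le C\ell$, and the last bound allows $b=C\ell^{3/2}$. In every case, with $A=C\ell^5(\beta+\alpha^2\Lambda)$,
\[
\Var_\sigma(h)\le A\,\cE_\alpha(h)+\varepsilon^2\qquad\text{whenever }|h|\le M .
\]

By reversibility, the density of $qP_\alpha^k$ is $h_k=P_\alpha^kh_0$, and $0\le h_k\le M$. For $\alpha\le1/2$, Lemma~\ref{lem-resolvent} places the spectrum of $P_\alpha$ in $[-1/3,1]$. On this interval, $1-x^2\ge(1-x)/2$. Thus
\[
\Var_\sigma(h_{k+1})\le\Var_\sigma(h_k)-\tfrac12\cE_\alpha(h_k).
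\]
The same inequality holds for the lazy kernel and any $\alpha$, since $1-(1+x)^2/4\ge(1-x)/2$ on $[-1,1]$. Iterating, and using $\Var_\sigma(h_0)\le M$, we get
\[
\Var_\sigma(h_k)\le Me^{-k/(2A)}+\varepsilon^2 .
\]
For $k\ge4A\ell$ this is at most $2\varepsilon^2$. The total variation distance is at most $\frac12\Var_\sigma(h_k)^{1/2}$.
\end{proof}

\section{Tails of the Flight Time}\label{app-B}

\begin{proof}[Proof of Proposition~\ref{prop-tail}]
Define the norm
\[
N(v)=\frac1{|K|}\int_{\partial K}(v|\nu)_+\,\dd S=\frac{\E_\sigma|(v|\nu)|}{2\omega\bt}.
\]
Then $\E_\mu N=1/\bt$ and $\bt N(v)\ge\E_\sigma|(v|\nu)|$.

Fix $v$, and parametrize the chords with velocity $v$ by the projection of $K$ onto $v^\perp$. Let $\E'$ be the uniform average over this projection. The flight time is a nonnegative concave function on it, and $\E'\tau=1/N(v)$ by Cauchy's projection formula. Berwald's (1947) inequality implies that $\E'[g^k]\le k!\,(\E'g)^k$ for every nonnegative concave function $g$ on a convex body and every integer $k\ge1$. Choosing a uniform point of $K$ weights each chord by $N\tau$. Hence $\E_K[(N\tau)^k]=\E'[(N\tau)^{k+1}]\le(k+1)!$, and $\E_Ke^{N\tau/2}\le4$. Markov's inequality gives
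\begin{equation}\label{eq-tailN}
\lambda(\tau>b\bt)\le4\,\E_\mu e^{-b\bt N/2}.
\end{equation}
Each claim now follows from a lower bound on $N$.

If $\bt N(v)\le t$, then $|(v|\nu)|\le2t$ on at least half of $\partial K$. Since $\mu(|v_1|\le x)\le x$, Fubini's theorem gives $\mu(\bt N\le t)\le4t$. Hence $\E_\mu e^{-b\bt N/2}\le8/b$, which is the first bound.

Given the chord with velocity $v$, a uniform point of $K$ is uniform on a segment of length $\sqrt d\,\tau$. Testing the Poincar\'e inequality on $(z|v)/\sqrt d$ gives
\[
C_P\ge\frac d{12}\E_K\tau^2\ge\frac d{12N(v)^2},
\]
where we used $\E_K\tau=N\,\E'\tau^2\ge1/N$. Thus $\bt N\ge\sqrt{d/(12\Lambda)}$. This is the second bound, and averaging over $v$ gives $\Lambda\ge d/12$.

By the Cauchy--Schwarz inequality, $\bt N$ is Lipschitz with constant $C\|\Sigma\|^{1/2}$. Its mean is one, so L\'evy's concentration inequality on the sphere of radius $\sqrt d$ gives $\mu(\bt N<1/2)\le Ce^{-c/\|\Sigma\|}$. This is the third bound.

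Finally, if $\Sigma=I/d$, then $\bt N(v)\ge(v|\Sigma v)/\sqrt d=1/\sqrt d$.
\end{proof}

\section{Construction of the Radial Momentum}\label{app-C}

\begin{proof}[Proof of Proposition~\ref{prop-field}]
Let $s=|K|/(2|\partial K|)$. The inner parallel bodies of $K$ have surface area at most $|\partial K|$. By the coarea formula, the points of $K$ at distance at least $s$ from $\partial K$ form a convex body of volume at least $|K|/2$. Inside it, choose a smooth body $K'$ such that $\kappa:=\log(|K|/|K'|)\le1$.

Let $T=\nabla\Psi$, with $\Psi$ convex, be the Brenier map from the uniform law on $K$ to that on $K'$. Both bodies are smooth with positive curvature, so $T$ is smooth up to the boundary (Caffarelli, 1996; Urbas, 1997). The matrix $A=\nabla T$ is positive definite, with $\det A=e^{-\kappa}$. Put
\[
\zeta(z)=z-T(z),\qquad\Theta=\tr(A-I-\log A)\ge0 .
\]

\emph{(i)} We have $\dv\zeta=\kappa-\Theta\le1$. For $x\in\partial K$, the point $T(x)-s\nu(x)$ lies in $K$, and hence on the inner side of the tangent hyperplane at $x$. This says that $-(\zeta(x)|\nu(x))\ge s$.

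\emph{(ii)} Write a standard Gaussian vector as $g=|g|v/\sqrt d$, with $v\sim\mu$ independent of $|g|$. Jensen's inequality in $|g|^2$ gives
\[
\E_\mu e^{(v|(I-A)v)/2}\le\E e^{(g|(I-A)g)/2}=(\det A)^{-1/2}\le\sqrt e .
\]

\emph{(iii)} We start with $p=2$. The function $\psi=|z|^2/2-\Psi$ satisfies $\nabla\psi=\zeta$ and $\nabla^2\psi\le I$. Therefore $\psi(T(z))\le\psi(z)-|\zeta(z)|^2/2$. By the Cauchy--Schwarz and Poincar\'e inequalities,
\[
\tfrac12\|\zeta\|_K^2\le\E_K\psi-\E_{K'}\psi\le\big((e^\kappa-1)\Var_K\psi\big)^{1/2}\le\sqrt{2C_P}\,\|\zeta\|_K .
\]
Hence $\|\zeta\|_K\le\sqrt{8C_P}$, and the median $m$ of $|\zeta|$ is at most $4\sqrt{C_P}$.

For an integer $p\ge0$, the bound $\nabla\zeta\le I$ gives $\dv(|\zeta|^p\zeta)\le|\zeta|^p(1+p-\Theta)$. The divergence theorem and (i) yield
\begin{equation}\label{eq-weighted}
\tfrac12\E_\sigma|\zeta|^p+\E_K[|\zeta|^p\Theta]\le(1+p)\,\E_K|\zeta|^p .
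\end{equation}
For $a>0$, we have $|a-1|\le1+2(a-1-\log a)$. This is immediate for $a\le2$, and follows from $2\log a\le a$ otherwise. Thus the operator norm of $\nabla\zeta$ is at most $1+2\Theta$. Applying (M1) to $|\zeta|^{p+1}$ and using \eqref{eq-weighted}, we get
\[
\E_K|\zeta|^{p+1}\le m^{p+1}+C\sqrt{C_P}\,(p+1)^2\,\E_K|\zeta|^p .
\]
Let $x=(\E_K|\zeta|^{p+1})^{1/(p+1)}$. Since $\E_K|\zeta|^p\le x^p$, the last display implies $x\le m+C\sqrt{C_P}(p+1)^2$. This proves the bound on $K$, and \eqref{eq-weighted} transfers it to $\partial K$.
\end{proof}

\section{Proof of the Lower Bounds}\label{app-D}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Suppose first that $\Lambda$ is below a universal constant $\Lambda_0$. Let $q$ be $\sigma$ conditioned on a set of measure $1/2$. Then at least one step is needed, and the claims follow by taking $c$ small. We may therefore assume that $\Lambda\ge\Lambda_0$, with $\Lambda_0$ as large as we need.

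\emph{Two separated parts of the boundary.} Take $g$ as in (M2), with median zero. The Poincar\'e inequality gives $\E_Kg^2\le2C_P$. By the Paley--Zygmund inequality, after a possible change of sign, the sets $\{g\le0\}$ and $\{g\ge3a\}$ both have volume at least $c_1|K|$. Here $a=c_2\sqrt{C_P}$, and $c_1,c_2$ are universal. Define
\[
A_-=\{x\in\partial K:g(x)\le a\},\qquad A_+=\{x\in\partial K:g(x)\ge2a\}.
\]
Let $Z=\int_0^\tau|(V|\nabla g(X+tV))|\,\dd t$, which bounds the oscillation of $g$ along almost every chord. By \eqref{eq-santalo}, $\E Z\le\bt$. Put $b=128/c_1$. Proposition~\ref{prop-tail} gives $\lambda(\tau>b\bt)\le c_1/4$, and for large $\Lambda_0$,
\[
\lambda(\tau\le b\bt,\ Z>a)\le b\,\P(Z>a)\le b\bt/a\le c_1/4 .
\]
If $Z\le a$, a chord through a point of $\{g\le0\}$ starts in $A_-$, and a chord through a point of $\{g\ge3a\}$ starts in $A_+$. Hence
\[
b\,\sigma(A_\pm)\ge\lambda(\tau\le b\bt,\ X\in A_\pm)\ge c_1/2 .
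\]
So $\sigma(A_\pm)\ge c_3$ for a universal $c_3>0$. Take $q=\sigma(\cdot\,|A_-)$, $M_0=\max(2,1/c_3)$ and $\varepsilon_0=\min(c_3/2,1/4)$. Let $(X_k)$ be the \emph{stationary} chain, and let $p_k$ be the probability that $X_0\in A_-$ and $X_k\in A_+$. If $qP_\alpha^k$ is within $\varepsilon_0$ of $\sigma$, then $p_k\ge c_3^2/2$. Since $A_-$ and $A_+$ are disjoint, this forces $k\ge1$.

\emph{The ballistic bound.} In stationarity, every chord has law $\P$ and changes $g$ by at most $\bt$ in mean absolute value. The first $k$ iterations contain $k/\alpha$ chords on average, and $G$ is independent of the trajectory in each iteration. Thus $a\,p_k\le k\bt/\alpha$, which gives $k/\alpha\ge c\sqrt\Lambda$. The same argument applies to a fixed number of chords under any reflection law for which $\P$ is stationary.

\emph{The diffusive bound.} Let $h$ be $g$ truncated to $[a,2a]$. Since $1-x^k\le k(1-x)$ on $[-1,1]$, reversibility gives
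\[
a^2p_k\le\E[(h(X_k)-h(X_0))^2]\le2k\,\cE_\alpha(h)\le k\,\E[G^2]\,\|h(Y)-h(X)\|^2 ,
\]
and $\E[G^2]\le2/\alpha^2$. Proposition~\ref{prop-tail} gives
\[
\P(\tau>\sqrt\Lambda\,\bt)\le\Lambda^{-1/2}\lambda(\tau>\sqrt\Lambda\,\bt)\le32/\Lambda .
\]
These long chords therefore contribute at most $32a^2/\Lambda\le C\bt^2$ to $\|h(Y)-h(X)\|^2$. By the Cauchy--Schwarz inequality along the chord and \eqref{eq-santalo}, the other chords contribute at most
\[
\bt^2\,\|F\,(v|\nabla h)\|_\lambda^2,\qquad F^2=(\tau/\bt)\,1_{\{\tau\le\sqrt\Lambda\,\bt\}}.
\]
We have $\|F\|_\infty\le\Lambda^{1/4}$, and Proposition~\ref{prop-tail} gives $\|F\|_\lambda^2\le1+16\log\Lambda$. The $L^p(\lambda)$ norm of $(v|\nabla h)$ is at most $C\sqrt p$. Applying \eqref{eq-trunc} with $\delta=\Lambda^{-1/4}$, we obtain $\|h(Y)-h(X)\|^2\le C\bt^2\log^2\Lambda$. Hence $p_k\le Ck\log^2\Lambda/(\alpha^2\Lambda)$, and $p_k\ge c_3^2/2$ gives the last bound.
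\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

arXiv:2612.10874 (2026). The Billiard Shake-and-Bake algorithm for uniform sampling on the boundary of convex polytopes. Preprint.

Bernou, A., Carrapatoso, K., Mischler, S. and Tristani, I. (2023). Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition. \emph{Ann. Inst. H. Poincar\'e C} 40.

Bernou, A. and Fournier, N. (2022). A coupling approach for the convergence to equilibrium for a collisionless gas. \emph{Ann. Appl. Probab.} 32.

Berwald, L. (1947). Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen. \emph{Acta Math.} 79.

Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

Boender, C. G. E. et al.\ (1991). Shake-and-bake algorithms for generating uniform points on the boundary of bounded polyhedra. \emph{Oper. Res.} 39.

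Caffarelli, L. A. (1996). Boundary regularity of maps with convex potentials II. \emph{Ann. of Math.} 144.

Chen, F., Lov\'asz, L. and Pak, I. (1999). Lifting Markov chains to speed up mixing. \emph{Proc. 31st STOC}.

Comets, F., Popov, S., Sch\"utz, G. M. and Vachkovskaia, M. (2009). Billiards in a general domain with random reflections. \emph{Arch. Ration. Mech. Anal.} 191.

Dieker, A. B. and Vempala, S. S. (2015). Stochastic billiards for sampling from the boundary of a convex set. \emph{Math. Oper. Res.} 40.

Dolbeault, J., Mouhot, C. and Schmeiser, C. (2015). Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367.

Dyer, M., Frieze, A. and Kannan, R. (1991). A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM} 38.

Eberle, A. and L\"orler, F. (2024). Space-time divergence lemmas and optimal non-reversible lifts of diffusions on Riemannian manifolds with boundary. Preprint.

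Evans, S. N. (2001). Stochastic billiards on general tables. \emph{Ann. Appl. Probab.} 11.

F\'etique, N. (2019). Explicit speed of convergence of the stochastic billiard in a convex set. arXiv:1901.02742.

Figalli, A., Maggi, F. and Pratelli, A. (2010). A mass transportation approach to quantitative isoperimetric inequalities. \emph{Invent. Math.} 182.

Golse, F., Lions, P.-L., Perthame, B. and Sentis, R. (1988). Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76.

Grisvard, P. (1985). \emph{Elliptic Problems in Nonsmooth Domains}. Pitman.

Kook, Y. and Vempala, S. S. (2026). Spectral gaps of hit-and-run and coordinate hit-and-run. arXiv:2608.16878.

Liu, Y. P., Peng, R., Stepin, A. and Tang, C. (2026). Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706.

Lu, J. and Wang, L. (2022). On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. \emph{Ann. Appl. Probab.} 32.

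Michel, M., Durmus, A. and S\'en\'ecal, S. (2020). Forward event-chain Monte Carlo: fast sampling by randomness control in irreversible Markov chains. \emph{J. Comput. Graph. Statist.} 29.

Milman, E. (2009). On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177.

Payne, L. E. and Weinberger, H. F. (1960). An optimal Poincar\'e inequality for convex domains. \emph{Arch. Ration. Mech. Anal.} 5.

Petty, C. M. (1961). Surface area of a convex body under affine transformations. \emph{Proc. Amer. Math. Soc.} 12.

R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185.

Romeijn, H. E. (1998). A general framework for approximate sampling with an application to generating points on the boundary of bounded convex regions. \emph{Statist. Neerlandica} 52.

Shiba, H. and Kamatani, K. (2026). Diffusive scaling limits of forward event-chain Monte Carlo: provably efficient exploration with partial refreshment. arXiv:2602.17087.

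Urbas, J. (1997). On the second boundary value problem for equations of Monge--Amp\`ere type. \emph{J. Reine Angew. Math.} 487.

Wang, F.-Y. (2014). \emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific.

Zhang, R. (2026). Hit-and-run mixes as fast as the ball walk. arXiv:2608.13487.

\endgroup
\end{document}
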